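# Proof-Search as a Game: Second-Order Unification with a Single Unknown is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unification can be performed as root-first proof-search in a focused sequent calculus, with meta-variables standing for delayed sub-goals. We settle the decidability of second-order unification with one second-order variable and no first-order variables. We show that, on a suitable constraint, the search plays a two-player rewriting game, and that such games simulate counter machines. The problem is therefore undecidable, even for one equation with three occurrences of the unknown, ground arguments, one binary symbol and one constant. We show that two occurrences give a decidable problem, so the bound is exact. Finally, we allow one bound variable outside the scope of the unknown, and show that two occurrences then suffice for undecidability.

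## Introduction

*Second-order unification* asks whether equations between terms can be solved when some function symbols are unknown. It arises when a proof assistant must instantiate a function or predicate variable, and Goldfarb [9] proved it undecidable. It is decidable when no symbol has arity greater than one [6], or when the unknowns are unary and must use their argument exactly once [12].

Later work asked how little is needed for undecidability. Farmer [7] restricted the language, and Schubert [22] made the arguments of the unknowns ground. Levy and Veanes [16] showed that it suffices to have *either* one second-order variable together with first-order variables, *or* two second-order variables without them. Ganzinger, Jacquemard and Veanes [8] need only two occurrences of one second-order variable, again with first-order variables.

This leaves the case of one unknown in total. Cerna and Parsert [3], who call it *second-order ground unification*, proved it undecidable modulo associativity. For free symbols it has, to our knowledge, remained open. The reductions for free symbols use additional unknowns to name parts of a solution, or to carry an unbounded term between equations. With one unknown and ground arguments, every occurrence denotes the whole solution, altered only at its leaves.

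We present our construction in the framework of Lengrand, Dyckhoff and McKinna [14], which builds on Herbelin [10] and Dowek [5]. There a unifier is a focused derivation constructed from the root. Sub-goals may be *delayed* as meta-variables with an *explicit scope*, while constraints record what their solutions must satisfy. That paper does not study which classes of constraints are decidable.

Both features appear in our presentation. Given a constraint

$$F(\vec a)\;\doteq\;\mathsf h(u,\;F(\vec b),\;F(\vec c)),$$

we delay sub-goals and refine them one level at a time. After $m$ rounds there are $2^m$ of them, and they hold the positions of all plays of length $m$ in a game. One player chooses the heads in the derivation, and the other chooses between $\vec b$ and $\vec c$. This alternation replaces the missing unknowns. Restricting the scope gives a second mechanism, which forces all branches of a term to be rewritten in step.

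The known undecidable classes compare with ours as follows.

| | Second-order variables | Their occurrences | First-order variables | Ground arguments | Theory |
|---|---|---|---|---|---|
| [8] | 1 | 2 | yes | no | free |
| [16] | 1 | ≤ 5 | yes | yes | free |
| [16] | 2 | ≤ 5 | no | yes | free |
| [3] | 1 | unbounded | no | no | associative |
| This paper | 1 | 3 | no | yes | free |

Several ingredients are inherited. Equations that compare a list with its own shift go back to Goldfarb, and their connection with ground rewriting is due to Levy [15] and to Levy and Veanes [16]. Our main step replaces the list by a tree with two shifts. Löding [18] showed that universal branching makes reachability in ground rewriting undecidable. Our game differs from his setting, so we prove its undecidability directly, using the familiar device of letting the opponent challenge a move.

Section 1 gives the syntax and the search rules. Section 2 relates search to games, and Section 3 derives undecidability. Section 4 proves decidability for two occurrences, and Section 5 treats restricted scope. Section 6 works through an example. The reduction to one binary symbol is in the Appendix.

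## 1. Syntax and proof-search

### 1.1. Syntax

A *signature* $\Sigma$ is a finite set of function symbols with arities, including at least one constant. *Meta-variables* $F,G,\dots$ also have arities.

**Definition 1.1 (Terms, bodies and problems).**

- *Terms* are given by $t::=g(t_1,\dots,t_k)\mid F(t_1,\dots,t_n)$, with $g\in\Sigma$. A term without meta-variables is *ground*.
- A *body* of arity $n$ is built from $\Sigma$ and variables $x_1,\dots,x_n$. For a list $\alpha=(a_1,\dots,a_n)$ of ground terms, $T\alpha$ is the body $T$ with each $x_i$ replaced by $a_i$. We write $F(\alpha)$ for $F(a_1,\dots,a_n)$.
- A *problem* is a finite set of *constraints* $s\doteq t$. A *solution* assigns a body $T$ to each meta-variable $F$, so that the two sides of every constraint become identical when subterms $F(\alpha)$ are replaced, innermost first, by $T\alpha$.
- A problem has a *single unknown* if at most one meta-variable occurs in it.

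First-order variables are meta-variables of arity $0$, and so count as unknowns. Requiring closed solutions loses nothing, since any unknown left in a unifier can be replaced by a constant function.

**Remark 1.2.** If $T\alpha=t$, then $T$ is obtained from $t$ by replacing disjoint subterms with variables. For given $t$ and arity there are finitely many such bodies.

### 1.2. Root-first search

Let $\iota$ be a base type, and let $\Gamma$ declare the symbols of $\Sigma$ and $x_1,\dots,x_n:\iota$. Bodies correspond exactly to derivations of $\Gamma\vdash M:\iota$ in the following fragment of the calculus of [14]:

$$
\frac{}{\Gamma;\iota\vdash[\,]:\iota}
\qquad
\frac{\Gamma\vdash M:\iota\quad\Gamma;A\vdash l:\iota}{\Gamma;\iota\to A\vdash M\cdot l:\iota}
\qquad
\frac{(g:A)\in\Gamma\quad\Gamma;A\vdash l:\iota}{\Gamma\vdash g\;l:\iota}
$$

A search step selects a head. Selecting $x_i$ closes the goal, while selecting $g\in\Sigma$ opens one sub-goal for each argument. These are Huet's projection and imitation [11]. A sub-goal may be solved at once or delayed as a fresh meta-variable $G(x_1,\dots,x_n)$.

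Substituting such a partial derivation for a meta-variable is called a *refinement*. If a refined problem is solvable, so is the original.

Constraints may also be *decomposed*. The constraint $g(\vec s)\doteq g(\vec t)$ is replaced by the constraints $s_i\doteq t_i$, and $g(\vec s)\doteq g'(\vec t)$ fails if $g\ne g'$. Decomposition preserves the set of solutions.

## 2. Proof-search as a game

**Definition 2.1 (Games).** A *game* over $\Sigma$ consists of three lists $\alpha,\beta_1,\beta_2$ of ground terms, all of the same length $k$, and a finite set $W$ of ground terms. The $i$-th entries of the lists form the $i$-th *fork*, written $(a;\,b_1,b_2)$.

A *position* is a ground $\Sigma$-term. A *move* at $u$ is a body $e$ of arity $k$ with $e\alpha=u$. Its *outcomes* are $e\beta_1$ and $e\beta_2$. We put

$$\mathrm{Win}_0=W,\qquad \mathrm{Win}_{m+1}=\{u\mid\text{some move at }u\text{ has both outcomes in }\mathrm{Win}_m\},$$

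and $\mathrm{Win}=\bigcup_m\mathrm{Win}_m$.

Thus the searcher selects disjoint subterms, with a matching fork for each, and aims to reach $W$. The opponent makes one binary choice, which applies to all the selected subterms at once. The move $e=u$ is always available, so $\mathrm{Win}_m\subseteq\mathrm{Win}_{m+1}$.

**Lemma 2.2 (Traps).** *Let $Z$ be a set of positions disjoint from $W$. If every move at a position of $Z$ has an outcome in $Z$, then $Z\cap\mathrm{Win}=\emptyset$.*

*Proof.* By induction on $m$, $Z\cap\mathrm{Win}_m=\emptyset$. ∎

Now add to $\Sigma$ a new ternary symbol $\mathsf h$ and a new constant $\mathsf{nil}$. Let $F$ have arity $k+|W|$, with variables $x_1,\dots,x_k$ and $y_w$ for $w\in W$. Extend the three lists to $\alpha^+,\beta_1^+,\beta_2^+$ by

$$y_w\alpha^+=\mathsf h(w,\mathsf{nil},\mathsf{nil}),\qquad y_w\beta_1^+=y_w\beta_2^+=\mathsf{nil}.$$

The constraint associated with a position $u$ is

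$$E(u):\qquad F(\alpha^+)\;\doteq\;\mathsf h\bigl(u,\;F(\beta_1^+),\;F(\beta_2^+)\bigr).$$

We next describe the problems reached by searching level by level. Below, $v$ ranges over words on $\{1,2\}$.

**Definition 2.3 (Frontiers).** Take meta-variables $F_v$ of the same arity as $F$, with $F_\varepsilon=F$, and write $N_{jv}$ for $F_v(\beta_j^+)$. For a family $U=(u_v)_{|v|=m}$ of positions, $E_m(U)$ consists of the constraints

$$F_v(\alpha^+)\doteq\mathsf h(u_v,\;N_{v1},\;N_{v2})\qquad(|v|=m).$$

For $m=0$ this is $E(u_\varepsilon)$. The subscript of $N$ is extended on the right but read from the left, so each delayed goal constrains goals elsewhere in the frontier.

**Lemma 2.4 (One round of search).**

1. *If every $u_v$ lies in $W$, then $E_m(U)$ is solvable.*
2. *Let $e_v$ be a move at $u_v$ for each $v$ of length $m$, and define $U'$ by $u_{jv}=e_v\beta_j$. The refinement*
$$F_v:=\mathsf h\bigl(e_v,\;F_{v1}(\vec x,\vec y),\;F_{v2}(\vec x,\vec y)\bigr)\qquad(|v|=m)$$
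*turns $E_m(U)$, after decomposition, into $E_{m+1}(U')$.*

*Proof.* (1) Take $F_v:=y_{u_v}$. Both sides of the constraint at $v$ become $\mathsf h(u_v,\mathsf{nil},\mathsf{nil})$.

(2) For $|v|=m$, the refinement turns $N_{jv}$ into

$$\mathsf h\bigl(e_v\beta_j,\;F_{v1}(\beta_j^+),\;F_{v2}(\beta_j^+)\bigr)=\mathsf h(u_{jv},N_{jv1},N_{jv2}).$$

So for every word $v'$ of length $m+1$, it turns $N_{v'}$ into $\mathsf h(u_{v'},N_{v'1},N_{v'2})$. The left side of the constraint at $v$ becomes $\mathsf h(u_v,F_{v1}(\alpha^+),F_{v2}(\alpha^+))$. Decomposition leaves the constraints of $E_{m+1}(U')$ at $v1$ and $v2$. ∎

**Theorem 2.5.**

1. *(Completeness) If $u\in\mathrm{Win}$, then $E(u)$ is solvable.*
2. *(Soundness) If $E(u)$ is solvable, then $u\in\mathrm{Win}$.*

*Proof.* (1) We show by induction on $r$ that $E_m(U)$ is solvable whenever all members of $U$ lie in $\mathrm{Win}_r$. The base case is Lemma 2.4(1). For the step, choose at each $u_v$ a move with both outcomes in $\mathrm{Win}_{r-1}$, and use Lemma 2.4(2).

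(2) An arbitrary solution need not close all its goals at the same level, so we inspect it node by node. Put $t/\varepsilon=t$. If $t/v=\mathsf h(t_0,t_1,t_2)$, put $t/vj=t_j$ for $j=1,2$; otherwise $t/vj$ is undefined.

Let $T$ solve $E(u)$, and let $A=T\alpha^+$. Whenever $T/v$ is defined, we have

$$A/v=(T/v)\alpha^+,\qquad A/jv=(T/v)\beta_j^+. \tag{$*$}$$

The second equality holds because $A=\mathsf h(u,T\beta_1^+,T\beta_2^+)$.

Call $v$ *reached* if $A/v$ has the form $\mathsf h(u_v,\_,\_)$ with $u_v$ a position. The empty word is reached, with $u_\varepsilon=u$. For a reached word $v$ there are two cases.

- *For some prefix $v'$ of $v$, the body $T/v'$ is defined and its head is not $\mathsf h$.* The head of $A/v'$ is $\mathsf h$, so by $(*)$ the body $T/v'$ is a variable $y_w$. Then $A/v'=\mathsf h(w,\mathsf{nil},\mathsf{nil})$. This forces $v=v'$ and $u_v=w\in W$.
- *Otherwise $T/v=\mathsf h(e,\_,\_)$ for some $e$.* By $(*)$, $e\alpha^+=u_v$. Since $u_v$ contains neither $\mathsf h$ nor $\mathsf{nil}$, the body $e$ is over $\Sigma$ and contains no $y_w$. Hence $e$ is a move at $u_v$. By $(*)$ again, both words $jv$ are reached, with $u_{jv}=e\beta_j$.

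The second case requires $|v|$ to be less than the height of $T$. Downward induction on $|v|$ therefore gives $u_v\in\mathrm{Win}$ for every reached $v$. ∎

## 3. Undecidability with three occurrences

### 3.1. Counter machines

A *two-counter machine* has finitely many states, including a halting state $q_H$, and finitely many transitions $\tau=(q,op_1,op_2,q')$ with $q\ne q_H$. Each $op_i$ is one of *nop*, *inc*, *dec* and *zero*, and acts on counter $i$. The operation *dec* is enabled when that counter is positive. The operation *zero* is enabled when it is zero, and leaves it unchanged. A configuration $(q,n_1,n_2)$ *halts* if some sequence of enabled transitions leads from it to the state $q_H$.

**Theorem 3.1 (Minsky [19]).** *There is a machine with a state $q_0$ such that the set of $n$ for which $(q_0,n,0)$ halts is $\Sigma^0_1$-complete.*

We store the counters on two branches of a term, each with its own copy of the state. A fork sees only one branch, so it cannot ensure that both take the same transition. The opponent will ensure this: the first outcome continues the computation, and the second challenges the move.

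**Definition 3.2 (The game of a machine).** The signature has a binary symbol $\mathsf p$, unary symbols $\mathsf o$ and $\mathsf s$, and the following constants:

- *state constants* $q^1,q^2$ for each $q\ne q_H$;
- *tokens*, namely each transition $\tau$ and one further constant $\mathsf{halt}$.

We let both $q_H^1$ and $q_H^2$ denote $\mathsf{halt}$. For constants $c_1,c_2$ write

$$\langle n_1,c_1\mid n_2,c_2\rangle=\mathsf p\bigl(\mathsf o(\mathsf s^{n_1}(c_1)),\;\mathsf o(\mathsf s^{n_2}(c_2))\bigr).$$

The configuration $(q,n_1,n_2)$ is encoded by $\langle n_1,q^1\mid n_2,q^2\rangle$.

For each transition $\tau=(q,op_1,op_2,r)$ and each $i\in\{1,2\}$ there is one fork:

| $op_i$ | Fork |
|---|---|
| *nop* | $(q^i;\ r^i,\ \tau)$ |
| *inc* | $(q^i;\ \mathsf s(r^i),\ \mathsf s(\tau))$ |
| *dec* | $(\mathsf s(q^i);\ r^i,\ \tau)$ |
| *zero* | $(\mathsf o(q^i);\ \mathsf o(r^i),\ \mathsf o(\tau))$ |

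For each token $\kappa$ there is also a fork $(\mathsf s(\kappa);\ \kappa,\ \kappa)$. Finally,

$$W=\{\langle0,\kappa\mid0,\kappa\rangle\ :\ \kappa\text{ a token}\}.$$

No fork contains $\mathsf p$, so a move at $\langle n_1,c_1\mid n_2,c_2\rangle$ uses at most one fork on each branch. Inspection of the forks gives three further facts:

- (a) Both outcomes again have the form $\langle\cdot,\cdot\mid\cdot,\cdot\rangle$, and a leaf that is a token never changes.
- (b) In the first outcome, a leaf that is a state constant becomes a state constant or $\mathsf{halt}$.
- (c) If $\tau$ leaves $q$, its $i$-th fork matches a subterm of $\mathsf o(\mathsf s^n(q^i))$ exactly when $op_i$ is enabled at $n$. It then updates $n$ according to $op_i$ in both outcomes.

**Lemma 3.3 (Simulation).** *A configuration halts if and only if its encoding lies in* $\mathrm{Win}$.

*Proof.* For a token $\kappa$, every position $\langle n_1,\kappa\mid n_2,\kappa\rangle$ lies in $\mathrm{Win}$. This follows by induction on $n_1+n_2$, using the fork $(\mathsf s(\kappa);\kappa,\kappa)$.

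Suppose the configuration halts, and use induction on the length of a halting run. If the state is $q_H$, both leaves are $\mathsf{halt}$ and we are done. Otherwise play the two forks of the first transition $\tau$ of the run. By (c), the first outcome encodes the next configuration, and the second has the form $\langle n_1',\tau\mid n_2',\tau\rangle$. Both lie in $\mathrm{Win}$.

For the converse, define two sets of positions:

- $Z_1$ consists of the encodings of configurations that do not halt;
- $Z_2$ consists of all $\langle n_1,c_1\mid n_2,c_2\rangle$ such that $c_1\ne c_2$ and at least one $c_i$ is a transition.

Both are disjoint from $W$. We check the hypothesis of Lemma 2.2 for $Z_1\cup Z_2$.

At a position of $Z_2$, the first outcome of any move is in $Z_2$, by (a) and (b). At a position of $Z_1$ both leaves are state constants, and there are three kinds of move.

- The move uses no fork. The position is then unchanged.
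- The move uses the two forks of one transition. By (c) that transition is enabled, so the first outcome encodes a successor configuration. This does not halt either.
- The move uses just one fork, or forks of two different transitions. In the second outcome one leaf is a transition $\tau$, and the other is a state constant or a different transition. That outcome is in $Z_2$.

Hence $Z_1\cap\mathrm{Win}=\emptyset$. ∎

### 3.2. The main theorem

**Theorem 3.4.** *Second-order unification with a single unknown is undecidable over any signature containing a binary symbol and a constant.*

*More precisely, there are fixed lists $\vec a,\vec b,\vec c$ of ground terms and a fixed ground context $H$ with three holes such that the set of ground terms $u$ for which*

$$F(\vec a)\;\doteq\;H[\,u,\;F(\vec b),\;F(\vec c)\,]$$

*is solvable is $\Sigma^0_1$-complete.*

*Proof.* Solvability is recursively enumerable. Take the game of the machine in Theorem 3.1. By Lemma 3.3 and Theorem 2.5, the configuration $(q_0,n,0)$ halts if and only if $E(\langle n,q_0^1\mid0,q_0^2\rangle)$ is solvable. Only the position depends on $n$.

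Lemma A.1 in the Appendix translates this constraint into the required signature. The context $H$ is the translation of $\mathsf h$. ∎

## 4. Decidability with two occurrences

With two occurrences the opponent has no choice, and the game becomes ordinary rewriting. The argument applies the method of [15], and we give it in full to show that Theorem 3.4 is exact. We use the following fact [2, 4]: given finitely many ground rewrite rules and ground terms $s,t$, it is decidable whether $s\to^*t$.

**Theorem 4.1.** *Solvability is decidable for problems with a single unknown that occurs at most twice.*

*Proof.* Decompose the constraints as far as possible. If this fails, the problem is unsolvable, and if no constraint remains, it is solvable. Otherwise each remaining constraint has a side headed by $F$. If one has a ground side, Remark 1.2 leaves finitely many candidate bodies, which we test.

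In the remaining case there is exactly one constraint,

$$F(\alpha)\doteq C[F(\beta)],$$

where $\alpha=(a_1,\dots,a_n)$ and $\beta=(b_1,\dots,b_n)$ are ground, and $C$ is a ground context with one hole, at some address $\pi$. If $\pi$ is empty, any constant is a solution. So assume it is not.

Treat the hole as a fresh constant, and let $\to$ be rewriting by the rules $a_i\to b_i$. No rule contains the hole, so rewriting keeps it at $\pi$. We claim that the constraint is solvable if and only if there are a body $S$ and a ground context $D$, with its hole at $\pi$, such that

1. $S\beta$ is a subterm of some $a_i$;
2. $S\alpha=D[S\beta]$;
3. $C\to^*D$.

This gives a decision procedure. Condition (1) leaves finitely many $S$, condition (2) determines $D$ from $S$, and condition (3) is decidable.

Suppose $T$ is a solution. Take $m$ maximal such that $\pi^m$ is an address of $T$. Write

$$T=K_0[K_1[\cdots K_{m-1}[S]\cdots]],$$

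where each $K_i$ has its hole at $\pi$. Put $D_0=C$ and $D_{i+1}=K_i\beta$. Comparing the two sides of the constraint layer by layer gives

$$K_i\alpha=D_i\quad(i<m),\qquad S\alpha=D_m[S\beta]. \tag{$\dagger$}$$

Since $K_i\alpha\to^*K_i\beta$, conditions (2) and (3) hold for $D=D_m$. Moreover, $\pi$ is an address of $S\alpha$ but not of $S$. So $S$ has a variable $x_i$ at a proper prefix of $\pi$. The subterm of $S\alpha$ at $\pi$, which is $S\beta$, is then a subterm of $a_i$. This is (1).

Conversely, let $C=D_0\to\cdots\to D_m=D$. Obtain $K_i$ from $D_i$ by replacing the contracted redex with the variable of its rule. Then $K_i\beta=D_{i+1}$ and $(\dagger)$ holds, so $K_0[\cdots K_{m-1}[S]\cdots]$ is a solution. ∎

## 5. Meta-variables with restricted scope

In [14], the environment of a constraint may declare variables that are outside the scope of a meta-variable. We consider the smallest such extension. One symbol $z$, the *eigenvariable*, may occur as a constant in constraints but not in bodies. This amounts to solving equations $\lambda z.s=\lambda z.t$.

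The last step of the proof of Theorem 4.1 now fails, because $K_i$ may not contain $z$. Every occurrence of $z$ must lie in a contracted redex at every step. We use this synchronisation to simulate conjunctive grammars, in the manner of the synchronised alternating automata of Aizikowitz and Kaminski [1].

**Definition 5.1 (Unary conjunctive grammars).** A *grammar* has a start symbol $S$ and finitely many rules of the forms

$$A\to1,\qquad A\to B_1C_1\,\&\cdots\&\,B_kC_k\quad(k\ge1).$$

The sets $L(A)$ are the least sets of positive integers closed under the rules, read as follows. A rule of the first form puts $1$ in $L(A)$. A rule of the second form puts $n$ in $L(A)$ whenever $n\in L(B_i)+L(C_i)$ for all $i$.

These are the conjunctive grammars over a one-letter alphabet in Okhotin's binary normal form [21], with words identified with their lengths.

**Theorem 5.2 (Jeż and Okhotin [13]).** *It is undecidable whether a given grammar has $L(S)\ne\emptyset$.*

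Given a grammar, take unary symbols $\mathsf q_A,\mathsf m_A,\mathsf d$, and a $k$-ary symbol $\mathsf g_k$ for each $k$ that occurs in a rule. Write $\hat A=\mathsf q_A(z)$ and $\delta=\mathsf d(z)$. A *process* is a term built from the terms $\hat A$ and $\delta$ using the symbols $\mathsf m_A$ and $\mathsf g_k$. Let $\alpha$ and $\beta$ list the left and right sides of the following rules:

$$
\begin{aligned}
\hat A&\to\delta&&\text{for }A\to1,\\
\hat A&\to\mathsf g_k(\mathsf m_{C_1}(\hat B_1),\dots,\mathsf m_{C_k}(\hat B_k))&&\text{for }A\to B_1C_1\,\&\cdots\&\,B_kC_k,\\
\mathsf m_C(\delta)&\to\hat C,\\
\mathsf g_k(\delta,\dots,\delta)&\to\delta.
\end{aligned}
$$

For a process $u$, write $u\Rightarrow u'$ if $u=e\alpha$ and $u'=e\beta$ for some body $e$ not containing $z$. Such a step either applies a rule at the root, or keeps a root $\mathsf m_C$ or $\mathsf g_k$ and makes one step in *every* argument. In particular, $\delta$ has no successor.

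**Lemma 5.3.** *We have $\hat A\Rightarrow^t\delta$ if and only if $t=4n-3$ for some $n\in L(A)$.*

*Proof.* For "if", use induction on the generation of $n\in L(A)$. A rule $A\to1$ takes one step. For the other form, write $n=n_i+n_i'$ with $n_i\in L(B_i)$ and $n_i'\in L(C_i)$. After the first step, argument $i$ runs as

$$\mathsf m_{C_i}(\hat B_i)\Rightarrow^{4n_i-3}\mathsf m_{C_i}(\delta)\Rightarrow\hat C_i\Rightarrow^{4n_i'-3}\delta.$$

This takes $4n-5$ steps for every $i$. One more step at the root gives $\delta$, for a total of $4n-3$.

For "only if", use induction on $t$. If the first step gives $\delta$, then $t=1$ and $1\in L(A)$. Otherwise it creates a root $\mathsf g_k$. This root remains until it is rewritten to $\delta$, which must be the last step. Hence $\mathsf m_{C_i}(\hat B_i)\Rightarrow^{t-2}\delta$ for every $i$.

The root $\mathsf m_{C_i}$ can disappear only when its argument is $\delta$. So $\hat B_i\Rightarrow^{t_i}\delta$ and $\hat C_i\Rightarrow^{t_i'}\delta$, with $t_i+1+t_i'=t-2$. By induction, $t_i=4n_i-3$ and $t_i'=4n_i'-3$, with $n_i\in L(B_i)$ and $n_i'\in L(C_i)$. Thus $n_i+n_i'=(t+3)/4$ for every $i$, and this number is in $L(A)$. ∎

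**Theorem 5.4.** *With one eigenvariable, unification with a single unknown is decidable for one occurrence and undecidable for two. Undecidability holds for one constraint in which no argument contains the unknown.*

*Proof.* With one occurrence, decomposition and Remark 1.2 decide the problem as in Theorem 4.1.

For two occurrences, add new symbols $\mathsf{cons}$ and $\mathsf{nil}$, and consider

$$F(\alpha,\;\mathsf{cons}(\delta,\mathsf{nil}))\;\doteq\;\mathsf{cons}(\hat S,\;F(\beta,\;\mathsf{nil})).$$

Let $y$ be the last variable of $F$. We show that this constraint is solvable exactly when $\hat S\Rightarrow^*\delta$. Lemma 5.3 and Theorem 5.2 then give the result.

If the bodies $e_0,\dots,e_{t-1}$ witness a run $\hat S\Rightarrow^t\delta$, then $\mathsf{cons}(e_0,\dots\mathsf{cons}(e_{t-1},y)\dots)$ is a solution.

Conversely, write a solution as $\mathsf{cons}(e_0,\dots\mathsf{cons}(e_{t-1},R)\dots)$, where the head of $R$ is not $\mathsf{cons}$. The instantiated right side has at least $t+1$ list cells, so $R=y$. Also $t\ge1$, since $\delta\ne\hat S$.

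Put $u_0=\hat S$, and compare the two lists cell by cell. If the left instance of $e_i$ is a process $u_i$, then $e_i$ does not contain $y$. Hence $u_i\Rightarrow u_{i+1}$, where $u_{i+1}=e_i\beta$ is a process. It equals the left instance of $e_{i+1}$ when $i+1<t$, and equals $\delta$ when $i+1=t$. ∎

## 6. Example: a machine with one transition

Take the single transition $\tau=(q,\mathit{inc},\mathit{nop},q_H)$. Omitting brackets after unary symbols, the forks are:

| Variable | $\alpha$ | $\beta_1$ | $\beta_2$ |
|---|---|---|---|
| $x_1$ | $q^1$ | $\mathsf s\,\mathsf{halt}$ | $\mathsf s\,\tau$ |
| $x_2$ | $q^2$ | $\mathsf{halt}$ | $\tau$ |
| $x_3$ | $\mathsf s\,\mathsf{halt}$ | $\mathsf{halt}$ | $\mathsf{halt}$ |
| $x_4$ | $\mathsf s\,\tau$ | $\tau$ | $\tau$ |

The members of $W$ are $w=\mathsf p(\mathsf o\,\mathsf{halt},\mathsf o\,\mathsf{halt})$ and $w'=\mathsf p(\mathsf o\,\tau,\mathsf o\,\tau)$. We solve $E(u)$ for $u=\mathsf p(\mathsf o\,q^1,\mathsf o\,q^2)$.

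The first round selects $\mathsf h$, solves its first sub-goal by $e_\varepsilon=\mathsf p(\mathsf o\,x_1,\mathsf o\,x_2)$, and delays the other two. The constraints become

$$
\begin{aligned}
F_1(\alpha^+)&\doteq\mathsf h\bigl(\mathsf p(\mathsf o\,\mathsf s\,\mathsf{halt},\mathsf o\,\mathsf{halt}),\;F_1(\beta_1^+),\;F_2(\beta_1^+)\bigr),\\
F_2(\alpha^+)&\doteq\mathsf h\bigl(\mathsf p(\mathsf o\,\mathsf s\,\tau,\mathsf o\,\tau),\;F_1(\beta_2^+),\;F_2(\beta_2^+)\bigr).
\end{aligned}
$$

The first holds the computation and the second holds the challenge. Each mentions both delayed goals, which is why we refine them together.

The second round uses $e_1=\mathsf p(\mathsf o\,x_3,\mathsf o\,\mathsf{halt})$ and $e_2=\mathsf p(\mathsf o\,x_4,\mathsf o\,\tau)$. It gives $u_{11}=u_{21}=w$ and $u_{12}=u_{22}=w'$. All four goals can now be closed, and the solution is

$$\mathsf h\bigl(e_\varepsilon,\;\mathsf h(e_1,y_w,y_{w'}),\;\mathsf h(e_2,y_w,y_{w'})\bigr).$$

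Suppose instead that the first round had advanced only one counter, using $\mathsf p(\mathsf o\,x_1,\mathsf o\,q^2)$. The challenge would then hold $\mathsf p(\mathsf o\,\mathsf s\,\tau,\mathsf o\,q^2)$. This position is in the set $Z_2$ of Lemma 3.3, so the search could never be completed.

## Conclusion and Further Work

We have shown that second-order unification is undecidable with one unknown in total, without any equational theory. The exact threshold is three occurrences. It falls to two when the constraint may mention a variable outside the scope of the unknown.

In the framework of [14], it follows that a goal environment with one goal and one constraint can already express the halting problem, using only simple types. No strategy for ordering or delaying sub-goals can decide all such environments.

The arity of the unknown in Theorem 3.4 is fixed, but depends on a universal machine. We do not know the least arity that suffices, and our construction says nothing about a single unary unknown. It also relies on repeated and overlapping arguments, which give the searcher a choice of moves. Deterministic higher-order patterns exclude these, so our results do not answer the question of Niederhauser and Middeldorp [20] on the decidability of unification for such patterns.

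## Appendix: One binary symbol

Reductions to small signatures appear in [7, 17]. We need one that adds no unknowns and no occurrences.

Let $\Sigma=\{g_1,\dots,g_N\}$ have arities at most $K$. Let $\Sigma'$ contain a binary symbol $f$ and a constant $0$. Write $[t_1,\dots,t_k]$ for $f(t_1,\dots f(t_k,0)\dots)$, and call it a list of length $k$. For $g_i$ of arity $k$, define

$$P_i(t_1,\dots,t_k)=\bigl[\,[0,t_1,\dots,t_k],\ \underbrace{0,\dots,0}_{K+i}\,\bigr].$$

A term or body of this form is a *code*. It determines $i$ and $t_1,\dots,t_k$. The translation $t\mapsto t^\circ$ replaces each $g_i$ by $P_i$, and commutes with variables and with $F$.

**Lemma A.1.** *Let $E$ be a problem over $\Sigma$ with a single unknown, all of whose arguments are ground. Then $E$ is solvable over $\Sigma$ if and only if $E^\circ$ is solvable over $\Sigma'$.*

*Proof.* If $T$ solves $E$, then $T^\circ$ solves $E^\circ$.

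For the converse, we first observe that *no proper subterm of $P_i(\vec t\,)$ rooted outside the $t_j$ is a code*. Such a subterm is $0$, or a list of length at most $K+1$, or a list beginning with $0$. A code is a list of length at least $K+2$ that does not begin with $0$.

Fix a constant $c\in\Sigma$. Define a map $D$ from bodies over $\Sigma'$ to bodies over $\Sigma$ by

$$D(x_j)=x_j,\qquad D(P_i(S_1,\dots,S_k))=g_i(DS_1,\dots,DS_k),\qquad D(S)=c\ \text{ otherwise}.$$

Then $D(t^\circ)=t$ for every ground $t$. We show by induction on $S$ that, for every list $\gamma$ of ground $\Sigma$-terms,

$$D(S\gamma^\circ)=(DS)\gamma.$$

This is immediate if $S$ is a variable, and follows from the induction hypothesis if $S$ is a code. Otherwise it suffices to show that $S\gamma^\circ$ is not a code, for then both sides are $c$.

Suppose $S\gamma^\circ=P_i(\vec t\,)$. Every variable of $S$ has been replaced by a code, and $S$ is not itself a variable. By the observation, all variables of $S$ therefore lie at or below the addresses of the $t_j$. So $S$ already has the form $P_i(\vec S\,)$, a contradiction.

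Finally, let $S$ solve $E^\circ$, and let $s$ be a side of a constraint of $E$. By induction on $s$, applying $D$ to the instance of $s^\circ$ under $F:=S$ gives the instance of $s$ under $F:=DS$. The case $s=F(\gamma)$ is the identity just proved. Hence $DS$ solves $E$. ∎
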